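\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Dimension Reduction Using Exact Algebraic Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of a high-dimensional Gaussian vector can be recovered from a few nonlinear measurements that are observed exactly and decoded without restriction. One continuous measurement is known to suffice for any accuracy, whereas $r$ linear measurements explain at most $r$ units of variance. We show that algebraic measurements of bounded degree behave like linear ones. In every dimension, $r$ polynomials of degree $m$ explain at most $Crm^2\log(2m)$ units of variance. The bound stays linear in $r$ for roots of polynomial estimating equations, for algebraic computation trees, and for any bounded number of rounds of arbitrary adaption. Hence such measurements are matched by $O(r)$ principal components, and a randomized algorithm needs order $p$ of them to approximate a unit vector in $\R^p$. For a single polynomial we also determine the exact dependence on the degree, which is $m^{2/3}$. The main tool is a quantitative Sard inequality, proved by computing a symplectic volume.
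\end{abstract}

\section{Introduction}

Replacing a long vector by a few real numbers is a basic step in statistics, signal processing and numerical analysis. For a Gaussian vector and linear measurements the theory is complete. The best $r$ measurements are the leading $r$ principal components, and choosing them adaptively does not help (Wasilkowski and Wo\'zniakowski, 1984). Many measurements in use are nonlinear, however. Examples are energies, distances, sample moments and solutions of estimating equations. It is natural to ask whether these can do substantially better.

For continuous measurements they can. Kacewicz and Wasilkowski (1986) showed that continuous information is far more powerful than linear information in the average case. Krieg, Novak and Ullrich (2024) proved that $\lceil\log_2p\rceil+1$ adaptive continuous measurements recover every vector in $\R^p$ to any precision, and observed that a single random one does so with high probability. See Ullrich (2026) for lower bounds in the adaptive model. The gain comes from storing many coordinates in the digits of one real number. Krieg, Novak and Ullrich regarded this as unrealistic. They posed the open problem of finding the complexity for intermediate classes, such as homogeneous, convex or analytic functionals, and named energy and intensity measurements as motivation.

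On average, analytic functionals are as powerful as continuous ones, because polynomials are dense. The question therefore concerns polynomials of bounded degree, and the available methods do not answer it. Dimension counting and the rank arguments of Abelson (1980) concern exact computation. The Borsuk--Ulam theorem and the waist inequality of Gromov (2003) produce one large fibre of the measurement map, but most fibres of a continuous map can be small (Alpert and Guth, 2015). Information-theoretic bounds need messages with finitely many bits (Barnes, Han and \"Ozg\"ur, 2020), noisy measurements (Krieg, Novak, Plaskota and Ullrich, 2025), or Lipschitz decoders (Cohen et al., 2022). Exact polynomial measurements cannot be rounded at a precision fixed in advance. For instance, $(x_1,x_1^2+tx_2)$ reveals $x_2$ only at resolution $t$, and $t$ is arbitrary.

In this paper we determine the order of the average-case and randomized complexity for polynomial measurements of bounded degree, when the adaption is algebraic or uses a bounded number of rounds. Our first result says that $r$ such measurements explain $O(r)$ units of variance, whatever the dimension, the coefficients and the decoder. We know of no earlier bound of this order, even for nonadaptive quadratic measurements. Our second result says that the largest variance explained by one polynomial of degree $m$ has order exactly $m^{2/3}$. Both results bound the trace of the inverse regression matrix of Li (1991).

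Section 2 introduces the measurement model and a volume inequality in low dimension. Section 3 states the main results and their consequences. Section 4 discusses what remains open. All proofs are given in the Appendix.

\section{Algebraic measurements}

We write $|\cdot|$ for the Euclidean norm, $B^k$ for the closed unit ball of $\R^k$, and $\omega_k=\vol(B^k)$. Since $B^j\times B^{k-j}\subset\sqrt2B^k$, we have $\omega_j\omega_{k-j}\le2^{k/2}\omega_k$. For a vector-valued map $P$, $\nabla_aP$ is its Jacobian matrix in the variable $a$. The letters $c,C,C_0,C_1,\ldots$ denote positive absolute constants, and $c,C$ may change from line to line.

\subsection{Explained variance}

Let $X\sim N(0,I_p)$ and let $Y$ be a function of $X$. The smallest mean squared error of a decoder is
\[
\inf_\psi\E|X-\psi(Y)|^2=p-V(Y),\qquad V(Y)=\tr\,\cov(\E(X\mid Y)).
\]
We call $V(Y)$ the \emph{explained variance}. It equals $r$ for $r$ independent linear measurements. An even statistic has $V(Y)=0$, although it may determine $X$ up to sign. We therefore bound the larger quantity
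\[
\Lambda(Y)=\sup_v\E\langle v(Y),X\rangle^2,
\]
where $v$ ranges over all Borel maps into $B^p$. Taking $v(Y)$ in the direction of $\E(X\mid Y)$ and using Jensen's inequality gives $V(Y)\le\Lambda(Y)$.

\subsection{The measurement model}

The measurements are taken in $L$ rounds. Round $\ell$ returns $y^\ell\in\R^{r_\ell}$ with $r_\ell\ge1$, and $r=r_1+\cdots+r_L$. We write $y^{<\ell}=(y^1,\ldots,y^{\ell-1})$ and define $y^{\le\ell}$ likewise.

\begin{defn}\label{def}
Let $m,M\ge1$ and let $E\subset\R^p$ be a Borel set. A Borel map $Y:E\to\R^r$ is \emph{algebraic of type $(r,m,M,L)$} if there are maps $P^\ell(x,y^{\le\ell})\in\R^{r_\ell}$, $1\le\ell\le L$, with the following properties.
\begin{itemize}
\item[(1)] $P^\ell$ is a polynomial in $(x,y^\ell)$ of total degree at most $m$ in $x$ and at most $M$ in $y^\ell$. Its coefficients are arbitrary Borel functions of $y^{<\ell}$.
\item[(2)] For every $x\in E$, at $y=Y(x)$ we have $P^\ell=0$ and $\det\nabla_{y^\ell}P^\ell\ne0$.
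\end{itemize}
An \emph{algebraic statistic with $K$ branches} consists of disjoint Borel sets $E_1,\ldots,E_K$, whose union contains the input almost surely, and algebraic maps $Y_\kappa:E_\kappa\to\R^r$ of the same type. For $x\in E_\kappa$ we observe $(\kappa,Y_\kappa(x))$.
\end{defn}

No condition is placed on the sizes of the coefficients, on the choice among several roots, or on the shapes of the sets $E_\kappa$. The model contains the following cases.
\begin{itemize}
\item[(a)] Polynomials $F_1,\ldots,F_r$ of degree at most $m$. Take $P_j=y_j-F_j(x)$, so that $M=L=K=1$.
\item[(b)] Ratios of polynomials, distances $|Ax-b|$, and nondegenerate roots of any system of $r$ polynomial estimating equations. Here $L=K=1$.
\item[(c)] Computation trees of depth $r$ whose $j$th node evaluates $y_j=f_j(x,y_1,\ldots,y_{j-1})$ and branches on the sign of $y_j$. Here $f_j$ is any polynomial of degree at most $m$ in $x$ and at most $M$ in $y$. Along each path the Jacobian in $y$ is unit triangular, so $L=1$ and $K\le3^r$. The degree of $y_r$ as a function of $x$ may be exponential in $r$.
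\item[(d)] $L$ batches of polynomial measurements, each chosen by an arbitrary Borel rule from the earlier answers. Here $M=K=1$.
\end{itemize}

\subsection{A volume inequality}

The main step is to show that an algebraic map cannot be inverted accurately on a large part of a ball.

\begin{prop}\label{prop}
Let $Y$ be algebraic of type $(r,m,M,L)$ on $E\subset B^k$, where $r\le k$. For every Borel map $\psi:\R^r\to\R^k$ and every $0<\varepsilon\le1/2$,
\begin{equation}\label{eq:prop}
\vol\{a\in E:|a-\psi(Y(a))|\le\varepsilon\}\le(C_0m)^{Lk}\,m^{3Lr}M^r\,\varepsilon^{k-r}\,\omega_k .
\end{equation}
\end{prop}

\begin{remark}
Proposition \ref{prop} is related to the quantitative Sard theorem of Yomdin (1983); see also Yomdin and Comte (2004). Lerario, Rizzi and Tiberio (2024) studied the dependence of that theorem on $k$ for a fixed target dimension. From this literature we take the idea of selecting one point in each fibre and bounding the size of the selection. We need the base $C_0m$ to be independent of $r$, which rules out working with Jacobian determinants, since these have degree of order $rm$. We select points in the cotangent bundle instead. There every equation has degree at most $2m$ in $a$, and the determinant enters only through the symplectic form.
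\end{remark}

\section{Main results}

\subsection{A dimension-free bound}

\begin{thm}\label{thm1}
Let $X\sim N(0,I_p)$ and let $Y$ be an algebraic statistic of $X$ of type $(r,m,M,L)$ with $K$ branches. Then
\begin{equation}\label{eq:main}
V(Y)\le\Lambda(Y)\le D:=(Cm)^{2L}\{r\log(2mM)+\log K\}.
\end{equation}
In particular, $r$ polynomials of degree at most $m$ satisfy $V(Y)\le Crm^2\log(2m)$.
\end{thm}

The bound does not involve $p$. For fixed $m,M,L$ and $\log K=O(r)$ it has order $r$, which linear measurements attain when $r\le p$. The proof restricts the statistic to a random sphere of low dimension. A large value of $\Lambda(Y)$ would give an accurate decoder on that sphere, contradicting Proposition \ref{prop}.

The theorem yields a comparison with principal components for every covariance matrix.

\begin{cor}\label{cor1}
Let $X\sim N(0,\Sigma)$, where $\Sigma$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_p$. Let $Y$ be an algebraic statistic of $X$ of type $(r,m,M,L)$ with $K$ branches. Then every decoder $\psi$ satisfies
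\[
\E|X-\psi(Y)|^2\ge\sum_{i>\lceil D\rceil}\lambda_i .
\]
\end{cor}

The right side is the error of the leading $\lceil D\rceil$ principal components. Next consider a randomized algorithm, that is, a random choice of a statistic on the unit sphere and of a decoder, made independently of the input.

\begin{cor}\label{cor2}
Suppose that a randomized algorithm uses algebraic statistics of type $(r,m,M,L)$ with $K$ branches, and that its output $\hat x$ satisfies $\E\min(|x-\hat x|^2,|x+\hat x|^2)\le1/2$ for every unit vector $x\in\R^p$. Then
\[
r\log(2mM)+\log K\ge\frac{p}{(Cm)^{2L}} .
\]
\end{cor}

For bounded $m$, $M$ and $L$, the randomized complexity in each of the cases (a)--(d) is therefore $\Theta(p)$. With continuous measurements it equals one.

\subsection{A single polynomial}

For one measurement we obtain the exact order in the degree.

\begin{thm}\label{thm2}
For every $m\ge1$,
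\[
c\,m^{2/3}\le\sup_{p,F}V(F(X))\le\sup_{p,F}\Lambda(F(X))\le C\,m^{2/3},
\]
where the suprema are over all $p\ge1$ and all polynomials $F:\R^p\to\R$ of degree at most $m$.
\end{thm}

Using disjoint blocks of coordinates, $r$ polynomials can thus explain $crm^{2/3}$ units of variance when $p$ is large enough.

\begin{remark}
Suppose that a response has the form $Y=h(F(X),e)$, where $h$ is arbitrary, $F$ has degree $m$, and the error $e$ is independent of $X$. By the tower property, $\cov(\E(X\mid Y))\preceq\cov(\E(X\mid F(X)))$. Hence the $d$th eigenvalue of the matrix used in sliced inverse regression is at most $Cm^{2/3}/d$, even without noise. Huang, Tian and Lin (2023) studied the decay of these eigenvalues under other assumptions on the link function.
\end{remark}

\section{Discussion}

We have shown that an exact algebraic measurement of bounded degree is worth only a bounded number of linear measurements, for algebraic adaption and for a bounded number of rounds of arbitrary adaption. The advantage of continuous information in the average-case and randomized settings therefore disappears for this class.

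Two questions are not settled here. For general $r$, the largest variance explained per nonadaptive polynomial lies between $cm^{2/3}$ and $Cm^2\log(2m)$, and we have closed this gap only for $r=1$. Also, when every single measurement is chosen by an arbitrary rule, so that $L=r$, Theorem \ref{thm1} is still dimension-free, but for fixed degree Corollary \ref{cor2} gives only a lower bound of order $\log p$. We do not prove a linear bound in that case.

\section{Appendix}

We use Sard's theorem, the area formula, and the following standard results.

\begin{lem}\label{lem:cited}
\begin{itemize}
\item[(a)] (B\'ezout; see Morgan and Sommese, 1987.) A system of $n$ polynomial equations of degree at most $d$ in $n$ unknowns has at most $d^n$ solutions with nonsingular Jacobian. A system of $n_1+n_2$ equations, each of degree at most $d_1$ in $n_1$ of the unknowns and at most $d_2$ in the other $n_2$, has at most $\binom{n_1+n_2}{n_2}d_1^{n_1}d_2^{n_2}$ such solutions.
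\item[(b)] (See van den Dries, 1998.) A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic map on $\Omega\subset\R^n$ is $C^2$ on an open set $U\subset\Omega$ with $\vol(\Omega\setminus U)=0$.
\item[(c)] (Hypercontractivity; Nelson, 1973.) If $X,Z$ are independent standard Gaussian vectors and $0\le\delta\le\pi/2$, then for every Borel set $A$,
\[
\Pr(X\in A,\ X\cos\delta+Z\sin\delta\in A)\le\Pr(X\in A)^{2/(1+\cos\delta)}\le\Pr(X\in A)^{1+\delta^2/4}.
\]
\end{itemize}
\end{lem}

\subsection{Proof of Proposition \ref{prop}}

The first lemma bounds a volume in the cotangent bundle of the space of answers. The bound is independent of the coefficients of $P$.

\begin{lem}\label{lem:symp}
Let $1\le s\le q\le k$, and let $P:\R^k\times\R^s\to\R^q$ be a polynomial map of degree at most $m$ in $a\in\R^k$ and at most $M$ in $y\in\R^s$. Let $\Omega$ be the set of $(y,\eta)\in\R^s\times\R^s$ for which there exist $a\in B^k$ and $\theta\in B^q$ with
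\[
|P(a,y)|\le1,\qquad|\nabla_aP(a,y)^\top\theta|\le1,\qquad\eta=\nabla_yP(a,y)^\top\theta .
\]
Then $\vol(\Omega)\le C^km^{k+2q}M^s\omega_s^2$.
\end{lem}

\begin{proof}
Define polynomial maps of $(a,\theta,\mu,y)\in\R^k\times\R^q\times\R^s\times\R^s$, with values in $\R^{k+q}$, by
\begin{gather*}
z=(a,P),\qquad\xi=(-\nabla_aP^\top\theta,\ \theta),\\
\Psi=(a,\theta)+\tfrac12\nabla_{(a,\theta)}\bigl\{|P|^2+|\nabla_aP^\top\theta|^2+\mu^\top\nabla_yP^\top\theta\bigr\}.
\end{gather*}
For $S\subset\{1,\ldots,k+q\}$ of size $s$, the map $(\Psi,z_S,\xi_S)$ sends $\R^{k+q+2s}$ to itself. Its components have degree at most $2m$ in $(a,\theta,\mu)$ and at most $2M$ in $y$. By the theorems of Sard and Fubini, we can fix $b\in B^{k+q}$ such that, for every $S$ and almost every $(\alpha,\beta)\in\R^{2s}$, the point $(b,\alpha,\beta)$ is a regular value of this map. By Lemma \ref{lem:cited}(a), each such point has at most
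\[
N=\binom{k+q+2s}{s}(2m)^{k+q+s}(2M)^s
\]
preimages.

Remove from $\Omega$ the critical values of the map $(a,\theta,y)\mapsto(y,\nabla_yP^\top\theta)$. They form a semialgebraic null set. For each remaining $(y,\eta)$, minimize over $(a,\theta)\in\R^k\times\R^q$ the function
\[
|(a,\theta)-b|^2+|P|^2+|\nabla_aP^\top\theta|^2\qquad\text{subject to}\quad\nabla_yP^\top\theta=\eta .
\]
The constraint set is closed and nonempty, and the objective is coercive, so a minimizer exists. By the definition of $\Omega$, the minimum is at most $(1+\sqrt2)^2+2<9$. Hence $|z|\le4$ and $|\xi|\le4$ at a minimizer. Since $(y,\eta)$ is a regular value, the $s$ constraints have independent gradients in $(a,\theta)$. The Lagrange multiplier rule then gives $\mu$ with $\Psi=b$.

By Lemma \ref{lem:cited}(b), we can choose the minimizer as a $C^2$ function of $(y,\eta)$ on an open set $U\subset\Omega$ of full measure. Thus $z$ and $\xi$ become $C^2$ functions on $U$. As differential forms on $U$,
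\[
\sum_i\xi_i\,dz_i=-\theta^\top\nabla_aP\,da+\theta^\top(\nabla_aP\,da+\nabla_yP\,dy)=\sum_j\eta_j\,dy_j .
\]
Taking exterior derivatives gives $\sum_id\xi_i\wedge dz_i=\sum_jd\eta_j\wedge dy_j$. Taking $s$th exterior powers and dividing by $s!$, we obtain
\[
\sum_{S}\ \bigwedge_{i\in S}(d\xi_i\wedge dz_i)=\bigwedge_{j=1}^s(d\eta_j\wedge dy_j),
\qquad\text{so that}\qquad
\sum_S\Bigl|\det\frac{\partial(z_S,\xi_S)}{\partial(y,\eta)}\Bigr|\ge1 .
\]
Each point of $U$ at which $(z_S,\xi_S)=(\alpha,\beta)$ yields a preimage $(a,\theta,\mu,y)$ of $(b,\alpha,\beta)$. Different points yield different preimages, because $(a,\theta,y)$ determines $(y,\eta)$. Therefore $(z_S,\xi_S)$ maps $U$ into $4B^s\times4B^s$ and takes almost every value at most $N$ times. The area formula gives
\[
\vol(\Omega)=\vol(U)\le\binom{k+q}{s}N\,16^s\omega_s^2\le C^km^{k+2q}M^s\omega_s^2 .\qedhere
\]
\end{proof}

The second lemma bounds the size of one thickened fibre inside a small ball.

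\begin{lem}\label{lem:fibre}
Let $Q:\R^k\to\R^r$ be a polynomial map of degree at most $m$, where $r\le k$. For $a_0\in\R^k$ and $0<\varepsilon\le1$,
\[
\int_{\{|a-a_0|\le\varepsilon,\ |Q(a)|\le1\}}\det(I+\nabla Q\,\nabla Q^\top)^{1/2}\,da\le C^km^r\varepsilon^{k-r}\omega_k .
\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, the integrand is at most the sum of the absolute values of all square minors of $\nabla Q$, including the empty minor $1$. There are $\binom{k+r}{r}\le4^k$ of them. Up to sign, the $j\times j$ minor with rows $T$ and columns $S$ is the Jacobian determinant of $a\mapsto(Q_T(a),a_{S^c})$. This map takes almost every value at most $m^j$ times, and it sends the domain of integration into a translate of $B^j\times\varepsilon B^{k-j}$. By the area formula, this minor contributes at most $m^j\omega_j\omega_{k-j}\varepsilon^{k-j}\le2^{k/2}m^r\varepsilon^{k-r}\omega_k$.
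\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $A$ be the set in \eqref{eq:prop}. Apply Lusin's theorem to the images of Lebesgue measure on $E$ under $Y$ and under each $Y^{<\ell}$. After discarding a subset of $A$ of arbitrarily small measure, we may assume that $\psi$ and the coefficients of every $P^\ell$ are continuous. Put
\[
P=(P^1,\ldots,P^L),\qquad J(a,y)=\prod_{\ell=1}^L|\det\nabla_{y^\ell}P^\ell(a,y^{\le\ell})| .
\]

We first thicken the equations. Fix $a\in A$ and apply the inverse function theorem round by round. For $w$ near $0$, the system $P(a,y)=w$ has a solution $y(w)$ that is continuous in $w$ and satisfies $y(0)=Y(a)$. Its block $y^\ell$ depends only on $w^{\le\ell}$, and is a diffeomorphism in $w^\ell$ when $w^{<\ell}$ is fixed. Changing variables one block at a time shows that, for all small $t>0$,
\[
g_t(a):=t^{-r}\int 1\{|P(a,y)|\le t,\ |a-\psi(y)|\le2\varepsilon\}\,J(a,y)\,dy\ge\omega_r .
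\]
By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\omega_r\vol(A)\le\liminf_{t\to0}\int_{B^k}g_t(a)\,da .
\end{equation}
The function $g_t$ for $P$ equals the function $g_1$ for $P/t$. Our bound will not depend on the coefficients of $P$, so it suffices to treat $t=1$.

Fix $\ell$ and $y^{<\ell}$. Apply Lemma \ref{lem:symp} to $P^{\le\ell}=(P^1,\ldots,P^\ell)$, viewed as a polynomial map in $(a,y^\ell)$. Let $W_\ell(y^{\le\ell})$ be the volume of the section of the resulting set $\Omega$ at $y^\ell$. The set of all admissible $(y^{\le\ell},\eta)$ is closed, so $W_\ell$ is measurable. The lemma gives
\begin{equation}\label{eq:W}
\int W_\ell(y^{\le\ell})\,dy^\ell\le C^km^{k+2r}M^{r_\ell}\omega_{r_\ell}^2\qquad\text{for every }y^{<\ell}.
\end{equation}

Now suppose that $|a|\le1$ and $|P(a,y)|\le1$. Put
\[
H_\ell=I+\nabla_aP^{\le\ell}(\nabla_aP^{\le\ell})^\top,\qquad\Delta_\ell=(\det H_\ell)^{1/2},\qquad\Delta_0=1 .
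\]
Every $\theta$ in the ellipsoid $\{\theta^\top H_\ell\theta\le1\}$ is admissible in Lemma \ref{lem:symp}. The leading block of $H_\ell$ is $H_{\ell-1}$. By the Schur complement formula, the projection of this ellipsoid onto the last block $\theta^\ell$ has volume $\omega_{r_\ell}\Delta_{\ell-1}/\Delta_\ell$. The earlier equations do not involve $y^\ell$, so $\eta=(\nabla_{y^\ell}P^\ell)^\top\theta^\ell$. Consequently
\[
W_\ell(y^{\le\ell})\ge\omega_{r_\ell}\,|\det\nabla_{y^\ell}P^\ell|\,\frac{\Delta_{\ell-1}}{\Delta_\ell},
\qquad\text{and hence}\qquad
J(a,y)\le\Delta_L(a,y)\prod_{\ell=1}^L\frac{W_\ell(y^{\le\ell})}{\omega_{r_\ell}} .
\]
Integrate first in $a$, using Lemma \ref{lem:fibre} with $Q=P(\cdot,y)$ and radius $2\varepsilon$. Then integrate in $y^L,\ldots,y^1$, in this order, using \eqref{eq:W}. We obtain
\[
\int_{B^k}g_1(a)\,da\le C^km^r(2\varepsilon)^{k-r}\omega_k\prod_{\ell=1}^L\bigl(C^km^{k+2r}M^{r_\ell}\omega_{r_\ell}\bigr).
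\]
Finally, $B^{r_1}\times\cdots\times B^{r_L}\subset\sqrt L\,B^r$ gives $\prod_\ell\omega_{r_\ell}\le L^{r/2}\omega_r\le2^{Lk}\omega_r$. Together with \eqref{eq:fatou}, this proves \eqref{eq:prop}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and its corollaries}

We first check that the model is preserved by restriction to a sphere.

\begin{lem}\label{lem:sphere}
Let $Y$ be algebraic of type $(r,m,M,L)$ on $E\subset\R^p$, and let $G$ be a $p\times k$ matrix. Then $u\mapsto(|u|,Y(Gu/|u|))$ is algebraic of type $(r+1,2m,2mM,L)$ on $\{u\ne0:Gu/|u|\in E\}$.
\end{lem}

\begin{proof}
Add an unknown $y_0$ to the first round and use the equations
\[
y_0^2-|u|^2=0,\qquad y_0^m\,P^1(Gu/y_0,y^1)=0 .
\]
They are polynomial, of degree at most $2m$ in $u$ and at most $m+M\le2mM$ in $(y_0,y^1)$. Their Jacobian in $(y_0,y^1)$ is block triangular, with diagonal blocks $2y_0$ and $y_0^m\nabla_{y^1}P^1$. It is therefore nonsingular at the root. In later rounds use $P^\ell(Gu/y_0,y^{\le\ell})$, where $y_0$ enters only through the coefficients, which are set to zero when $y_0=0$.
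\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a Borel map $v$ into $B^p$ and an integer
\[
k\ge k_0:=4r+r\log(2mM)+\log K .
\]
Put $\varepsilon=(2C_1m)^{-L}$ and $\tau=\sqrt{2k}/\varepsilon$, where $C_1\ge1$ is chosen below. Consider one branch, with domain $E$ and algebraic map $Y$, and regard $v$ as a function of $Y$ on this branch. We bound the probability of the event
\[
\mathcal E=\{X\in E,\ \langle v(Y),X\rangle\ge\tau\}.
\]

Let $G$ be a $p\times k$ matrix of independent standard normal variables, and let $u$ be uniform on $B^k$ and independent of $G$. Put $e=u/|u|$ and $X=Ge$, so that $X\sim N(0,I_p)$. Given $u$, the matrix $G(I-ee^\top)$ is independent of $X$. Therefore
\[
G^\top v(Y)=\langle v(Y),X\rangle\,e+\zeta,
\]
where, given $(u,X)$, the vector $\zeta$ has distribution $N(0,|v(Y)|^2(I-ee^\top))$. By Markov's inequality, $|\zeta|\le\sqrt{2k}$ with conditional probability at least $1/2$.

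When this happens and $\mathcal E$ holds, the angle between $G^\top v(Y)$ and $e$ has tangent at most $\varepsilon$. Hence the decoder
\[
\psi_G(y_0,y)=y_0\,\frac{G^\top v(y)}{|G^\top v(y)|},
\]
set to zero when the denominator vanishes, satisfies $|u-\psi_G(|u|,Y)|\le\varepsilon$. Condition on $G$, and apply Lemma \ref{lem:sphere} and Proposition \ref{prop}. With $\tilde r=r+1$, this gives
\begin{align*}
\tfrac12\Pr(\mathcal E)&\le(2C_0m)^{Lk}(2m)^{3L\tilde r}(2mM)^{\tilde r}(2C_1m)^{-L(k-\tilde r)}\\
&\le C_0^{Lk}\,(2mM)^{5L\tilde r}\,C_1^{-Lk/2}\le\bigl(C_0\exp(10)\,C_1^{-1/2}\bigr)^{Lk}.
\end{align*}
Here we used $\tilde r\le k/2$ and $\tilde r\log(2mM)\le2k$. Choose $C_1$ so that the last expression is at most $\exp(-3k)$.

Sum over the $K\le\exp(k)$ branches and over the two maps $\pm v$. For every integer $k\ge k_0$ we obtain
\[
\Pr\bigl(|\langle v(Y),X\rangle|\ge(2C_1m)^L\sqrt{2k}\bigr)\le4\exp(-2k).
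\]
Integrating this tail gives $\E\langle v(Y),X\rangle^2\le C(2C_1m)^{2L}k_0$. Since $\log(2mM)\ge\log2$, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $X=\Sigma^{1/2}Z$ with $Z\sim N(0,I_p)$. Then $Y$ is an algebraic statistic of $Z$ of the same type. The matrix $\Gamma=\cov(\E(Z\mid Y))$ satisfies $0\preceq\Gamma\preceq I$ and $\tr\,\Gamma\le D$. In an eigenbasis of $\Sigma$,
\[
\E|X-\psi(Y)|^2\ge\tr\{\Sigma(I-\Gamma)\}=\sum_i\lambda_i(1-\Gamma_{ii})\ge\sum_{i>\lceil D\rceil}\lambda_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take the input $U=X/|X|$ with $X\sim N(0,I_p)$. By Fubini's theorem, some deterministic statistic and decoder satisfy $\E\min_\pm|U\pm\hat x|^2\le1/2$. Let $v(Y)=\hat x/|\hat x|$, with $v(Y)=0$ if $\hat x=0$. Then $1-\langle v(Y),U\rangle^2\le\min_\pm|U\pm\hat x|^2$. Since $|X|$ is independent of $U$,
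\[
\E\langle v(Y),X\rangle^2=p\,\E\langle v(Y),U\rangle^2\ge p/2 .
\]
By Lemma \ref{lem:sphere} with $G=I_p$, the pair $(|X|,Y)$ is an algebraic statistic of $X$ of type $(r+1,2m,2mM,L)$ with $K$ branches. Theorem \ref{thm1} now gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The upper bound restricts $F$ to random great circles, a device that Kane (2011) used for polynomial threshold functions. We need to know that a trigonometric polynomial rarely grows quickly. The proof uses Kolmogorov's weak-type argument for functions with positive real part.

\begin{lem}\label{lem:trig}
Let $g\not\equiv0$ be a trigonometric polynomial of degree at most $d$, and let $\theta$ be uniform on $[0,2\pi)$. For $0<\delta\le1/2$ and $\beta>0$,
\[
\Pr\Bigl(\sup_{|t|\le\delta}|g(\theta+t)|>e^\beta|g(\theta)|\Bigr)\le\frac{Cd\delta}{\beta}.
\]
\end{lem}

\begin{proof}
After reflecting zeros in the unit circle, we can write $|g(\theta)|=|Q(e^{i\theta})|$, where $Q$ is a polynomial of degree $n\le2d$ whose zeros satisfy $|z_j|\ge1$. We may assume that $n\ge1$. Put $\rho=1-\delta$ and $w=\rho e^{i\theta}$. For $z=e^{i(\theta+t)}$ with $|t|\le\delta$, we have $|z-w|\le2\delta$. Apply $\log|1+u|\le\mathrm{Re}\,u+|u|^2/2$ with $u=(z-w)/(w-z_j)$ and sum over $j$. This gives $\log|Q(z)/Q(e^{i\theta})|\le T_1+T_2+T_3$, where
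\[
T_1=2\delta\Bigl|\frac{Q'(w)}{Q(w)}\Bigr|,\qquad T_2=2\delta^2\sum_j\frac1{|w-z_j|^2},\qquad T_3=\log\Bigl|\frac{Q(w)}{Q(e^{i\theta})}\Bigr|+\frac n2\log\frac1\rho .
\]
We have $\E T_2=2\delta^2\sum_j(|z_j|^2-\rho^2)^{-1}\le2n\delta$. The inequality $|w-z_j|^2\ge\rho|e^{i\theta}-z_j|^2$ shows that $T_3\ge0$, and Jensen's formula gives $\E T_3=(n/2)\log(1/\rho)\le n\delta$.

For $T_1$, consider $H(w)=n-wQ'(w)/Q(w)=\sum_j(1-w/z_j)^{-1}$. It is analytic in the unit disc, with $\mathrm{Re}\,H\ge n/2$ and $H(0)=n$. Hence $T_1\le4\delta(n+|H(w)|)\le12\delta|H(w)|$. For $\lambda>0$, the harmonic function $\mathrm{Re}\{H/(H+\lambda)\}$ is nonnegative, and it is at least $1/2$ where $|H|\ge\lambda$. The mean value property gives $\Pr(|H(w)|\ge\lambda)\le2n/\lambda$. Together with Markov's inequality, these bounds give $\Pr(T_j>\beta/3)\le Cn\delta/\beta$ for $j=1,2,3$.
\end{proof}

\begin{proof}[Proof of the upper bound]
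We may assume that $F$ is not constant, so that $\nabla F(X)\ne0$ almost surely. Let $\gamma$ be the law of $X$. Fix a Borel map $v:\R\to B^p$ and a number $s\ge C_2m^{1/3}$, where $C_2$ is a large constant. Put
\[
A=\{x:\langle v(F(x)),x\rangle\ge s\},\qquad\alpha=\gamma(A),\qquad R=s^3/m .
\]
We shall prove that
\begin{equation}\label{eq:tail}
\alpha\le CR^{-3/4}=Cm^{3/4}s^{-9/4}.
\end{equation}
Applying \eqref{eq:tail} to $\pm v$ and integrating against $2s\,ds$ then gives $\Lambda(F(X))\le Cm^{2/3}$. In proving \eqref{eq:tail} we may assume that $\alpha\ge R^{-3/4}$.

Let $Z$ be an independent copy of $X$. The process $X_\theta=X\cos\theta+Z\sin\theta$ is stationary, and $f(\theta)=F(X_\theta)$ is a trigonometric polynomial of degree at most $m$. Given $X$, we have $f'(0)\sim N(0,|\nabla F(X)|^2)$. For each fixed $y$,
\[
\Pr\bigl(\max_\theta\langle v(y),X_\theta\rangle\ge s\bigr)\le e^{-s^2/2}.
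\]
By stationarity and the area formula on the circle, every interval $I$ satisfies
\begin{align*}
\E\bigl[|f'(0)|\,1\{X\in A,\ F(X)\in I\}\bigr]
&=\frac1{2\pi}\int_I\E\,\#\{\theta:f(\theta)=y,\ \langle v(y),X_\theta\rangle\ge s\}\,dy\\
&\le\frac m\pi\,\vol(I)\,e^{-s^2/2}.
\end{align*}
It follows that
\begin{equation}\label{eq:rice}
\int_{A\cap F^{-1}(I)}|\nabla F|\,d\gamma\le m\,\vol(I)\,e^{-s^2/2}.
\end{equation}

We now slice the space according to the values of $F$ and $|\nabla F|$. Put $\beta=s^2/20$ and $h_j=e^{(j+3)\beta}$. For integers $i,j$, define
\begin{align*}
S_{ij}&=\{e^{j\beta}\le|\nabla F|<e^{(j+1)\beta},\quad ih_j\le F<(i+1)h_j\},\\
S_{ij}^+&=\{e^{(j-1)\beta}\le|\nabla F|<e^{(j+2)\beta},\quad(i-1)h_j\le F<(i+2)h_j\}.
\end{align*}
The sets $S_{ij}$ partition $\R^p$ up to a null set, and $\sum_{i,j}\gamma(S_{ij}^+)\le9$. By \eqref{eq:rice}, $\gamma(A\cap S_{ij})\le me^{-7s^2/20}$.

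Call $(i,j)$ good if $\gamma(A\cap S_{ij})\ge(\alpha/18)\gamma(S_{ij}^+)$. The good slices have total measure at least $\alpha/2$. Since $m\le s^3$ and $\alpha\ge s^{-9/4}$, every good pair satisfies
\begin{equation}\label{eq:small}
\gamma(S_{ij}^+)\le18\,m\,\alpha^{-1}e^{-7s^2/20}\le e^{-s^2/4},
\end{equation}
provided that $C_2$ is large enough.

Take $\delta=(ms)^{-1/4}\le1/2$, and consider the event
\[
\mathcal S=\Bigl\{e^{-\beta}\le\frac{|\nabla F(X_\delta)|}{|\nabla F(X)|}\le e^\beta,\quad|F(X_\delta)-F(X)|\le e^{2\beta}|\nabla F(X)|\Bigr\}.
\]
We claim that $\Pr(\mathcal S^c)\le Cm\delta/\beta$. For the first condition, apply Lemma \ref{lem:trig} to $|\nabla F(X_\theta)|^2$, and use stationarity and the symmetry of the pair $(X,X_\delta)$. For the second, apply the lemma to $f'$. It gives $|f(\delta)-f(0)|\le\delta e^\beta|f'(0)|$ outside an event of probability $Cm\delta/\beta$. Moreover, $\Pr(\delta|f'(0)|>e^\beta|\nabla F(X)|)\le\delta e^{-\beta}\le\delta/\beta$. This proves the claim.

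On $\mathcal S$, the relation $X\in S_{ij}$ implies $X_\delta\in S_{ij}^+$. Lemma \ref{lem:cited}(c) and \eqref{eq:small} now give
\[
\frac\alpha2\le\Pr(\mathcal S^c)+\sum_{(i,j)\text{ good}}\gamma(S_{ij}^+)^{1+\delta^2/4}
\le\frac{Cm\delta}{s^2}+9e^{-s^2\delta^2/16}=CR^{-3/4}+9e^{-\sqrt R/16}.
\]
This proves \eqref{eq:tail}.
\end{proof}

For the lower bound we encode the index of the largest coordinate. The construction combines the growth of Chebyshev polynomials near an endpoint with amplification by majority. Both devices are standard in the polynomial approximation of Boolean functions; see Nisan and Szegedy (1994) and Buhrman et al.\ (2007).

\begin{proof}[Proof of the lower bound]
For bounded $m$, take $F(x)=x_1$. It therefore suffices to construct, for all large $\tau$, a polynomial of degree at most $C\tau^3$ with $V(F(X))\ge\tau^2/16$.

Let $\bar\Phi$ be the standard normal tail function, and take $p=\lfloor1/\bar\Phi(\tau)\rfloor$. Then $\log p\le\tau^2$ for large $\tau$, and $p\,\bar\Phi(\tau+u/\tau)\to e^{-u}$ for each fixed $u$. Put $a=1/100$ and
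\[
I_0=[-3\tau,\tau],\qquad I_1=\bigl[\tau+a/\tau,\ \tau+1/(a\tau)\bigr].
\]
Let $\mathcal B$ be the event that some coordinate of $X$ lies outside $I_0\cup I_1$. Then
\[
\Pr(\mathcal B)\le1-e^{-a}+e^{-1/a}+o(1)\le2a+o(1).
\]
The probability that exactly one coordinate exceeds $\tau$ tends to $e^{-1}$.

Let $q(t)=T_{\lceil\tau\rceil}((t+\tau)/(2\tau))$, where $T_d$ is the Chebyshev polynomial of degree $d$. Then $|q|\le1$ on $I_0$, while $q(\tau+u/\tau)\to\cosh\sqrt u$ uniformly for $u\in[a,1/a]$. Hence, for large $\tau$, $q$ maps $I_1$ into a fixed compact interval $I_2\subset(1,\infty)$. By Weierstrass' theorem, some fixed polynomial $w$ maps $[-1,1]$ into $[0,1/4]$ and $I_2$ into $[3/4,1]$. Put
\[
n=\lceil8\log(10p^2)\rceil,\qquad h(t)=\sum_{j>n/2}\binom nj\,w(q(t))^j\{1-w(q(t))\}^{n-j}.
\]
The degree of $h$ is at most $C\tau^3$. By Hoeffding's inequality, $h$ is within $1/(10p^2)$ of $0$ on $I_0$ and within $1/(10p^2)$ of $1$ on $I_1$.

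Define $F(x)=\sum_{i=1}^p(p+i)h(x_i)$. Let $v(y)$ be the $i$th coordinate vector if $|y-(p+i)|\le1/5$ for some $1\le i\le p$, and let $v(y)=0$ otherwise. Outside $\mathcal B$, $F(X)$ is within $1/5$ of $\sum_{i:X_i\in I_1}(p+i)$. On $\mathcal B^c$ we therefore have $\langle v(F(X)),X\rangle\ge\tau$ if exactly one coordinate exceeds $\tau$, and $v(F(X))=0$ otherwise. Also $\E(\max_i|X_i|-3\tau)_+\to0$, so the contribution of $\mathcal B$ to $\E\langle v(F(X)),X\rangle$ is at least $-3\tau\Pr(\mathcal B)-o(1)$. For large $\tau$ we conclude that
\[
V(F(X))^{1/2}\ge\E\langle v(F(X)),X\rangle\ge\tau\{e^{-1}-8a-o(1)\}\ge\tau/4 .\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abelson, H. (1980). Lower bounds on information transfer in distributed computations. \emph{J. ACM} 27, 384--392.
\item Alpert, H. and Guth, L. (2015). A family of maps with many small fibers. \emph{J. Topol. Anal.} 7, 73--79.
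\item Barnes, L. P., Han, Y. and \"Ozg\"ur, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21.
\item Buhrman, H., Newman, I., R\"ohrig, H. and de Wolf, R. (2007). Robust polynomials and quantum algorithms. \emph{Theory Comput. Syst.} 40, 379--395.
\item Cohen, A., DeVore, R., Petrova, G. and Wojtaszczyk, P. (2022). Optimal stable nonlinear approximation. \emph{Found. Comput. Math.} 22, 607--648.
\item Gromov, M. (2003). Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13, 178--215.
\item Huang, D., Tian, S. and Lin, Q. (2023). Sliced inverse regression with large structural dimensions. arXiv preprint.
\item Kacewicz, B. Z. and Wasilkowski, G. W. (1986). How powerful is continuous nonlinear information for linear problems? \emph{J. Complexity} 2, 306--316.
\item Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Comput. Complexity} 20, 389--412.
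\item Krieg, D., Novak, E., Plaskota, L. and Ullrich, M. (2025). Noisy nonlinear information and entropy numbers. arXiv:2510.23213.
\item Krieg, D., Novak, E. and Ullrich, M. (2024). How many continuous measurements are needed to learn a vector? arXiv:2412.06468.
\item Lerario, A., Rizzi, L. and Tiberio, D. (2024). Sard properties for polynomial maps in infinite dimension. arXiv preprint.
\item Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.
\item Morgan, A. and Sommese, A. (1987). A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl. Math. Comput.} 24, 101--113.
\item Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.
\item Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 301--313.
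\item Ullrich, M. (2026). A Borsuk--Ulam theorem for adaptive continuous measurements. arXiv:2610.33781.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
\item Wasilkowski, G. W. and Wo\'zniakowski, H. (1984). Can adaption help on the average? \emph{Numer. Math.} 44, 169--190.
\item Yomdin, Y. (1983). The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264, 495--515.
\item Yomdin, Y. and Comte, G. (2004). \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer.
\end{list}

\end{document}
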